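# A short proof of the classification of regular complex Hadamard matrices of order at most six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica, Bichon and Schlenker classified the regular complex Hadamard matrices of order at most six and described their quantum permutation algebras. We give a short, complete and elementary proof. In order six, two lemmas on triples of rows produce two rows whose entrywise quotient has a repeated entry. These two rows then determine the others. No computer calculation and no earlier classification is used.

## 1. Introduction

A *complex Hadamard matrix* is a square matrix $H$ with entries in the unit circle $\mathbb T$ and pairwise orthogonal rows $h_1,\dots,h_n$. Two such matrices are *equivalent* if they differ by permuting rows and columns and multiplying them by elements of $\mathbb T$.

Products, quotients and powers of vectors are taken entrywise, and $\mathbf 1$ is the all-ones vector. The *quotients* of $H$ are the vectors $h_j/h_k$ with $j\ne k$; each has sum zero. For a prime $p$, a *$p$-cycle* is a rotated copy of the $p$-th roots of unity, in any order. We call $H$ *regular* if the entries of each quotient can be partitioned into cycles. This property is invariant under equivalence.

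Put $\zeta_n=e^{2\pi i/n}$, $\omega=\zeta_3$, $f=(1,\omega,\omega^2)$ and $F_n=(\zeta_n^{jk})_{j,k\in\mathbb Z_n}$. For $q,r,s\in\mathbb T$, the Diţă deformations [6] have the following rows:

- $F_{22}^q$: the vectors $(1,\pm1)\otimes(1,1)$ and $(1,\pm q)\otimes(1,-1)$.
- $F_{23}^{rs}$: the vectors $(\mathbf 1\mid\pm\mathbf 1)$, $(f\mid\pm rf)$ and $(\bar f\mid\pm s\bar f)$.
- $F_{32}^{rs}$: the vectors $f^k\otimes(1,1)$ and $\big((1,r,s)f^k\big)\otimes(1,-1)$, for $k=0,1,2$.

The Tao matrix [12] and the Haagerup family [7, 6] are

$$
T=\begin{pmatrix}
1&1&1&1&1&1\\
1&1&\omega&\omega&\omega^2&\omega^2\\
1&\omega&1&\omega^2&\omega^2&\omega\\
1&\omega&\omega^2&1&\omega&\omega^2\\
1&\omega^2&\omega^2&\omega&1&\omega\\
1&\omega^2&\omega&\omega^2&\omega&1
\end{pmatrix},\qquad
H^q=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&i&i&-i&-i\\
1&i&-1&-i&q&-q\\
1&i&-i&-1&-q&q\\
1&-i&\bar q&-\bar q&i&-1\\
1&-i&-\bar q&\bar q&-1&i
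\end{pmatrix}.
$$

**Theorem A.** *Up to equivalence, the regular complex Hadamard matrices of order $2\le n\le6$ are exactly*
$$F_2,\quad F_3,\quad F_{22}^q,\quad F_5,\quad F_{23}^{rs},\quad F_{32}^{rs},\quad T,\quad H^q\qquad(q,r,s\in\mathbb T).$$

Write $A(H)$ for the quantum permutation algebra of $H$ and $*_w$ for the free wreath product. The definitions are recalled in Section 7.

**Theorem B.** *If $H$ is regular of order $2\le n\le 6$, then $A(H)$ is one of the following:*

1. *$C(\mathbb Z_2)$, $C(\mathbb Z_3)$ or $C(\mathbb Z_5)$;*
2. *a quotient of $C(\mathbb Z_2)*_wC(\mathbb Z_2)$;*
3. *a quotient of $C(S_3)*_wC(\mathbb Z_2)$;*
4. *a quotient of $C(\mathbb Z_2)*_wC(S_3)$;*
5. *$A(T)$ or $A(H^q)$.*

### Previous work

Theorem B is the main theorem of Banica, Bichon and Schlenker [3, Theorem 11.4]. Its substance is the case $n=6$ of Theorem A, which is [3, Theorem 11.2]. For $n\le5$ they invoke Haagerup's classification [7].

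Their proof for $n=6$ occupies Sections 8–10 of [3]. It lists $3\times6$ submatrices through nested case distinctions, studies their extensions by further rows, and determines the possible two-coloured graphs on the six rows. In the mixed case several enumerations are omitted, and an alternative computer proof is outlined. Banica's book follows the same route [1, Theorem 6.20]. I know of no simpler proof in the literature.

There are several related results.

- Matszangosz and Szöllősi [10] characterize $H^q$ by a condition on only three rows. They use Gröbner bases together with Lemma 9.1 and Theorem 9.2 of [3].
- Karlsson [8] parametrized the matrices of order six that have a $2\times2$ Hadamard submatrix.
- Szöllősi [11, Lemma 2.15] showed that a dephased matrix of order six with both a noninitial row and a noninitial column of cube roots of unity is equivalent to $T$ or lies in Karlsson's family.
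- A recent preprint [5] describes all matrices of order six by algebraic reconstruction from a $3\times3$ corner.

None of these results is used below.

### What is new

The contribution is the proof.

- A product identity (Lemma 1) and a look at entrywise cubes (Lemma 2) replace the lists of submatrices.
- There is no coloured graph and no separate mixed case. One application of Parseval's identity (Lemma 4) yields both $T$ and $F_{32}^{rs}$.
- In the remaining case, a sum of squares determines the rows of $H^q$.

We also treat $n\le5$ directly, so Haagerup's theorem is not needed. Lemma 3 is folklore; see [10, §2].

We use two standard facts. The second is the "decomposition formula" of [9, 11].

**(F1)** A vector in $\mathbb T^3$ with sum zero is a multiple of $f$ or $\bar f$. Hence a product or quotient of two 3-cycles is a 3-cycle or is constant. Also, three orthogonal vectors in $\mathbb T^3$ are multiples of $v,vf,v\bar f$ for some $v$.

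**(F2)** Two elements of $\mathbb T$ with nonzero sum are determined, up to order, by that sum.

## 2. Two lemmas on triples of rows

In Sections 2–4 we have $n=6$. A vector in $\mathbb T^6$ is *binary* if its coordinates can be partitioned into three *pairs* carrying 2-cycles. It is *ternary* if they can be partitioned into two *triples* carrying 3-cycles. Every quotient of a regular matrix is binary or ternary, possibly both.

A ternary vector is *doubled* if its cube is constant. Equivalently, it is $(1,1,\omega,\omega,\omega^2,\omega^2)$ up to order and a scalar. The triples of any other ternary vector are the two level sets of its cube.

A set $S$ of coordinates *splits* a pair if it contains exactly one of its two points. A *square* is a quadruple $a,-a,ia,-ia$.

**Lemma 1.** *Let $x,y$ be binary, with chosen pairs, and let $z=x/y$. There is a three-element set $S$ that splits every pair of $x$ and every pair of $y$. Moreover:*

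*(a) If $z$ is ternary, then $z$ is doubled.*

*(b) If $z$ is binary, with chosen pairs, then $S$ splits exactly one pair of $z$, and the other two pairs together carry a square.*

*Proof.* The union of two perfect matchings is a bipartite graph. Let $S$ be one side of a bipartition. Then $\prod_Sx=-\prod_{S^c}x$, and likewise for $y$. Therefore
$$\prod_Sz=\prod_{S^c}z. \tag{1}$$

(a) Let the cycles of $z$ be $uf$ and $vf$. Up to a cube root of unity, the ratio of the two sides of (1) is $(u/v)^{\pm1}$, unless $S$ is one of the triples, when it is exactly $(u/v)^{\pm3}$. Either way $u^3=v^3$.

(b) Since $|S|=3$, the set $S$ splits one or three pairs of $z$. Three would make the two sides of (1) opposite. So $z$ has entries $a,-a,b$ on $S$ and $c,-c,-b$ on $S^c$, and (1) gives $c^2=-a^2$. ∎

**Lemma 2.** *Let $x,y$ be ternary and not doubled. If $z=x/y$ is binary or ternary, then $x$ and $y$ have the same triples.*

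*Proof.* Otherwise, after reordering and scaling,
$$x^3=(1,1,1,a,a,a),\qquad y^{-3}=(1,1,b,1,b,b),\qquad z^3=(1,1,b,a,ab,ab),$$
with $a,b\ne1$. The value $1$ occurs two or four times in $z^3$, so $z$ is not ternary.

Thus $z$ is binary, and so is $z^3$. Hence $1$ and $-1$ each occur exactly twice in $z^3$. In particular $ab\neq1$, which excludes $a=b=-1$. So $ab=-1$, and the two remaining entries satisfy $b=-a$. Then $a^2=1$, so one of $a,b$ equals $1$, a contradiction. ∎

## 3. Matrices with a ternary quotient

The next two lemmas do not assume regularity.

**Lemma 3.** *If a quotient of $H$ has three equal entries, then $H$ is equivalent to some $F_{23}^{rs}$.*

*Proof.* The quotient has sum zero, so its other three entries are the negatives of the first three. We may thus take two rows to be $(\mathbf 1\mid\pm\mathbf 1)$. Each half of each other row then has sum zero, so it is a multiple of $f$ or of $\bar f$. Call this the type of the half.

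The inner product of two such halves has modulus $3$ if their types agree, and is $0$ otherwise. So any two of the four remaining rows agree in type on both halves or on neither. After exchanging the last two columns if necessary, all four are multiples of vectors $(f\mid rf)$ or $(\bar f\mid s\bar f)$. Two vectors of the same form are orthogonal only when their parameters are opposite. So there are two of each form, and we obtain $F_{23}^{rs}$. ∎

**Lemma 4.** *If $H$ has a doubled quotient, and no quotient has three equal entries, then $H$ is equivalent to $T$ or to some $F_{32}^{rs}$.*

*Proof.* Let $z=(1,1,\omega,\omega,\omega^2,\omega^2)$. Since $\bar z/z=z$, we may take two rows to be $z$ and $\bar z$. For any other row $x$, orthogonality to these two says
$$x_1+x_2=x_3+x_4=x_5+x_6.$$
If this common sum is zero, then $x=(a,b,c)\otimes(1,-1)$. Otherwise scale $x$ to make the sum positive. By (F2),
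$$x=\frac{\mathbf 1+it\,e\otimes(1,-1)}{\sqrt{1+t^2}},\qquad t\ge0,\quad e\in\{\pm1\}^3. \tag{2}$$

Let $m$ be the number of rows of the form (2). All other rows are orthogonal to $\mathbf 1$. Parseval's identity $\sum_j|\langle h_j,\mathbf 1\rangle|^2=36$ therefore becomes
$$\sum_{\text{rows (2)}}\frac1{1+t^2}=1. \tag{3}$$

Two rows of the form (2) are orthogonal exactly when $tt'\langle e,e'\rangle=-3$. If $e'=-e$, their quotient has three equal entries. So any two of these rows satisfy
$$\langle e,e'\rangle=-1,\qquad tt'=3. \tag{4}$$

If $m=1$, then (3) gives $t=0$. Three rows are then $\mathbf 1,z,\bar z$. Applying (F1) to the vectors $(a,b,c)$ of the other three gives $F_{32}^{rs}$.

If $m=2$, then (3) gives $tt'=1$, contradicting (4).

If $m\ge3$, then (4) forces every $t$ to equal $\sqrt3$, and (3) gives $m=4$. Any two of the four vectors $e$ differ in exactly two places, so all have the same product $e_1e_2e_3$. After exchanging the first two columns if necessary, they are
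$$(-,+,+),\quad(-,-,-),\quad(+,+,-),\quad(+,-,+).$$
Dividing all six rows by $z$ and scaling their first entries to $1$ gives $T$. ∎

**Proposition 5.** *A regular $H$ with a ternary quotient is equivalent to $T$, to some $F_{23}^{rs}$, or to some $F_{32}^{rs}$.*

*Proof.* Suppose not. By Lemmas 3 and 4, no quotient has three equal entries and none is doubled. Take two rows to be $\mathbf 1$ and a ternary vector $x$, and let $I$ be a triple of $x$.

Let $y$ be any other row. By Lemma 1(a), $y$ and $y/x$ are not both binary, so one of them is ternary. That one is a 3-cycle on $I$, by Lemma 2 applied to $y,x$ or to $y/x,\bar x$. The other is not constant on $I$, so by (F1) it is also a 3-cycle there.

Thus $y|_I$ is orthogonal to both $\mathbf 1|_I$ and $x|_I$, and lies on a fixed line in $\mathbb C^3$. The quotient of two such rows is constant on $I$, a contradiction. ∎

## 4. Matrices whose quotients are all binary

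**Proposition 6.** *If every quotient of $H$ is binary, then $H$ is equivalent to some $H^q$.*

*Proof.* Every quotient is a ratio of two other quotients. By Lemma 1(b), it consists of a square and one further 2-cycle.

**Step 1: some quotient has a repeated entry.** Suppose not. Then the fourth power of each quotient $x$ has exactly two level sets: the four positions of the square, and the remaining pair $P(x)$.

Take $h_1=\mathbf 1$. The five pairs $P(h_2),\dots,P(h_6)$ cannot be disjoint, so choose distinct rows $x,y$ for which $P(x)$ meets $P(y)$. Put $z=x/y$. At least three coordinates lie outside $P(x)\cup P(y)$, and $z^4$ is constant on them. Hence $P(z)\subseteq P(x)\cup P(y)$.

The pairs $P(x),P(y),P(z)$ thus lie in a set of at most three points. The set $S$ of Lemma 1 splits all of them, and no set splits all three sides of a triangle. So two of these pairs coincide. On that pair two of $x,y,z$ have opposite entries, so the third has equal entries. This is a contradiction.

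**Step 2: the other rows.** A square and a 2-cycle that share a value form $z=(1,-1,i,i,-i,-i)$, up to order and a scalar. So we may take two rows to be $\mathbf 1$ and $z$.

Let $x$ be another row, scaled so that $x_1=1$. Apply Lemma 1(b) to $x$ and $y=x/z$. Any square in $z$ uses the pair $\{1,2\}$, so $S$ does not split this pair. Since $S$ splits the pairs of $x$ and of $y$, each of $x^2$ and $y^2$ has equal sums over $S$ and $S^c$. The same then holds for
$$x^2+y^2=(2,\,2x_2^2,\,0,0,0,0).$$
Hence $x_2=\pm i$.

Put $u=x_3+x_4$ and $v=x_5+x_6$. Orthogonality to $\mathbf 1$ and $z$ gives
$$u+v=-1-x_2,\qquad u-v=-i(1-x_2).$$
So $(u,v)=(-1-i,0)$ if $x_2=i$, and $(u,v)=(0,i-1)$ if $x_2=-i$. By (F2), $x$ has one of the forms
$$(1,\ i,\ \{-1,-i\},\ q,-q)\qquad\text{or}\qquad(1,\ -i,\ p,-p,\ \{i,-1\}),$$
where the entries in braces may appear in either order.

Consider the inner product of two rows of the same form. The first two columns contribute $2$. The braces contribute $2$ if their orders agree and $0$ otherwise. The remaining two columns contribute $2q\bar q'$ or $2p\bar p'$. So the orders must differ and the parameters must be opposite.

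There are therefore exactly two rows of each form:
$$
\begin{array}{ll}
(1,i,-1,-i,q,-q),&(1,i,-i,-1,-q,q),\\
(1,-i,p,-p,i,-1),&(1,-i,-p,p,-1,i).
\end{array}
$$
The inner products between the two forms are $\pm(1-i)(q-\bar p)$. They vanish exactly when $p=\bar q$, which gives $H^q$. ∎

Propositions 5 and 6 show that every regular matrix of order six is in the list.

## 5. Orders at most five

Normalize the first row and column of $H$ to consist of ones. For $n=2$ we get $F_2$, and for $n=3$ we get $F_3$ by (F1).

### Order four

Each quotient consists of two 2-cycles. Take two rows $x,y\ne\mathbf 1$. If they have the same pairs, then $x/y$ is constant on each pair. Otherwise we may write $x=(1,-1,a,-a)$ and $y=(1,b,-1,-b)$, and
$$0=\langle x,y\rangle=(1-a)(1-\bar b).$$
In both cases some quotient has two equal entries, so we may take two rows to be $(1,\pm1)\otimes(1,1)$. Orthogonality forces the other two to be multiples of $(1,\pm q)\otimes(1,-1)$. This is $F_{22}^q$.

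### Order five

Each quotient is a 5-cycle or has *type $2+3$*, meaning that it consists of a 2-cycle and a 3-cycle. A ratio of two 5-cycles has constant fifth power, so it is not of type $2+3$. The sixth power of a ratio of two vectors of type $2+3$ takes at most four values, so that ratio is not a 5-cycle. Hence the quotients among any three rows have the same type, and therefore all quotients do.

**Suppose all have type $2+3$.** For each unordered pair of rows, with quotient $x$, fix the pair $P(x)$ carrying the 2-cycle in such a decomposition. Then $x^3$ has opposite entries on $P(x)$ and is constant elsewhere, so $|\sum x^3|=3$.

For three distinct rows put $x=h_j/h_k$, $y=h_k/h_l$, $z=h_l/h_j$, so that $xyz=\mathbf 1$. If $P(x)=P(y)$, then by (F1) the sum of $z$ is $2a$ or $2a+3b$ with $a,b\in\mathbb T$, which is nonzero. If $P(x)$ and $P(y)$ are disjoint, then $z^3$ has opposite entries on each of them, so $|\sum z^3|=1$. Both are impossible. By symmetry, any two of the three pairs share exactly one point.

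If all three share a point, then after reordering and scaling
$$x^3=(a,-a,1,1,1),\quad y^3=(b,1,-b,1,1),\quad z^3=(c,1,1,-c,1).$$
These cannot have product $\mathbf 1$. So the pairs form a triangle, say $\{1,2\},\{1,3\},\{2,3\}$.

The ratios $x_5/x_4$, $y_5/y_4$, $z_5/z_4$ lie in $\{\omega,\omega^2\}$ and have product $1$, so they are equal. After scaling, and exchanging the last two columns if necessary,
$$x=(a,-a,1,\omega,\omega^2),\quad y=(b,1,-b,\omega,\omega^2),\quad z=(1,c,-c,\omega,\omega^2).$$
Now $ab=-ac=bc=1$, so $a^2=-1$. Thus the third vertex of the triangle is the unique coordinate outside $P(x)$ at which $x^2$ equals $-x_1^2$. In particular, it does not depend on $l$.

For fixed $j,k$, the three pairs $P(h_k/h_l)$ therefore all belong to $\{\{1,3\},\{2,3\}\}$. Two of them coincide, which we have excluded.

**So all quotients are 5-cycles.** Index the columns by $t\in\mathbb F_5$ so that the second row is $(\zeta_5^t)$. Any further row is $(\zeta_5^{\varphi(t)})$, where $\varphi(0)=0$ and both $\varphi(t)$ and $\varphi(t)-t$ permute $\mathbb F_5$. Hence
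$$\sum\varphi(t)=0,\qquad 2\sum t\varphi(t)=\sum\varphi(t)^2+\sum t^2-\sum(\varphi(t)-t)^2=0.$$
Write $\varphi$ as a polynomial of degree at most four. These equations say that its coefficients of $t^4$ and $t^3$ vanish. A quadratic is not injective on $\mathbb F_5$, so $\varphi(t)=ct$. This gives $F_5$.

## 6. The listed matrices are regular

This is clear for $F_2,F_3,F_5$. Up to the order of their rows, the Diţă deformations have the form
$$H_{(g,a),(j,b)}=\zeta_m^{gj}\,L_{aj}\,\zeta_k^{ab}\qquad(g,j\in\mathbb Z_m,\ \ a,b\in\mathbb Z_k,\ \ L_{aj}\in\mathbb T), \tag{5}$$
with $(m,k)=(2,2),(2,3),(3,2)$. The quotient of rows $(g,a)$ and $(g',a')$ is
$$\big(\zeta_m^{(g-g')j}L_{aj}/L_{a'j}\big)_j\otimes\big(\zeta_k^{(a-a')b}\big)_b. \tag{6}$$
It is a union of $k$-cycles if $a\ne a'$, and a union of $m$-cycles if $a=a'$ and $g\ne g'$.

The calculations in Lemma 4 and Proposition 6 show that $T$ and every $H^q$ are Hadamard. A vanishing sum of cube roots of unity contains each root equally often, so $T$ is regular.

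The entries of a quotient of $H^q$ are monomials $i^aq^b$, and their sum vanishes for every $q\in\mathbb T$. So the terms with a given exponent $b$ sum to zero. A vanishing sum of fourth roots of unity splits into 2-cycles, so $H^q$ is regular. This completes the proof of Theorem A. ∎

## 7. The quantum permutation algebras

We recall the definitions needed to state Theorem B. A *magic unitary* is a square matrix of projections whose rows and columns are partitions of unity. The algebra $A_s(n)$ is the universal $C^*$-algebra generated by the entries of an $n\times n$ magic unitary $u$. Its Hopf quotients are the *quantum permutation algebras*.

A Hadamard matrix $H$ defines a representation $\pi_H:A_s(n)\to M_n(\mathbb C)$, sending $u_{jk}$ to the projection onto $\mathbb C\,(h_j/h_k)$. The algebra $A(H)$ is the *Hopf image* of $\pi_H$ [2]. This means that $\pi_H$ factors through $A(H)$, and that $A(H)$ is a quotient of every quantum permutation algebra through which $\pi_H$ factors.

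Equivalent matrices give isomorphic algebras. Indeed, scalings do not change $\pi_H$, column permutations conjugate it, and row permutations relabel the generators.

Let $(A,u)$ and $(B,v)$ be quantum permutation algebras, with $v$ of size $k$. Their *free wreath product* [4] is the quantum permutation algebra
$$A*_wB=(A^{*k}*B)\big/\big\langle[u^{(a)}_{gg'},v_{aa'}]\big\rangle,$$
with magic unitary $w_{ga,g'a'}=u^{(a)}_{gg'}v_{aa'}$. The algebra $C(\mathbb Z_k)$ has magic unitary $(\delta_{a-a'})$, where $\delta_c$ is the indicator function of $c$. Its representations are the partitions of unity indexed by $\mathbb Z_k$.

*Proof of Theorem B.* For $c\in\mathbb Z_k$, let $E_c$ be the projection onto the line through $(\zeta_k^{cb})_b$. Then $\pi_{F_k}(u_{aa'})=E_{a-a'}$. So $\pi_{F_k}$ factors through the faithful representation $\delta_c\mapsto E_c$ of $C(\mathbb Z_k)$, and $A(F_k)=C(\mathbb Z_k)$.

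Now let $H$ be as in (5). Let $Q^{aa'}_d$ be the projection onto the line through $(\zeta_m^{dj}L_{aj}/L_{a'j})_j$. For fixed $a,a'$, these projections form a partition of unity indexed by $d\in\mathbb Z_m$. Put
$$U^{(a)}_d=\sum_{a'}Q^{aa'}_d\otimes E_{a-a'},\qquad V_c=1\otimes E_c.$$
The families $(U^{(a)}_d)_d$ and $(V_c)_c$ are partitions of unity, and every $U^{(a)}_d$ commutes with every $V_c$. They therefore define a representation of $C(\mathbb Z_m)*_wC(\mathbb Z_k)$. It sends $w_{ga,g'a'}$ to
$$U^{(a)}_{g-g'}V_{a-a'}=Q^{aa'}_{g-g'}\otimes E_{a-a'},$$
which is the projection onto the line through (6). Thus $A(H)$ is a quotient of $C(\mathbb Z_m)*_wC(\mathbb Z_k)$.

The restriction map $C(S_3)\to C(\mathbb Z_3)$ preserves magic unitaries, so it induces surjections of free wreath products in either factor. Hence $F_{22}^q$, $F_{32}^{rs}$ and $F_{23}^{rs}$ give cases 2, 3 and 4 respectively. The Fourier matrices give case 1. By Theorem A, only $T$ and $H^q$ remain, and they give case 5. ∎
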